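\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{Not}[thm]{Notation}
\newcommand{\sm}{\setminus}
\newcommand{\case}[1]{\smallskip\noindent\underline{Case #1}:}

\title{Counting Thin Edges in Near-Bipartite Bricks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An {\it $R$-brick} is a brick $G$ together with a pair $R$ of edges such that $G-R$ is bipartite and matching covered. An edge is {\it $R$-thin} if deleting it, and then bicontracting the vertices of degree two, leaves an $R$-brick. Kothari [Generating near-bipartite bricks, J. Graph Theory 90 (2019)] proved that every $R$-brick other than $K_4$ and $\overline{C_6}$ has an $R$-thin edge.

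\smallskip
We determine the least possible number of $R$-thin edges, up to an additive constant, for every order $n$ and every size $m$. It is
\[
\max\left\{\frac{2(m-n)}5,\ \frac{4m-5n}6,\ m-\frac{7n}5\right\}+O(1).
\]
The lower bound comes from a theorem on simple braces, where it holds with no error term.
\end{abstract}

\tableofcontents

\section{Matching Covered Graphs}

Graphs are loopless, and may have multiple edges unless they are called simple. A connected graph with at least one edge is {\it matching covered} if every edge belongs to a perfect matching. We write $N(X)$ for the neighbourhood of a set $X$, and $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\sm\{v\}$. Our terminology is that of \cite{kot,lp}.

\subsection{Bricks and Braces}

A cut of a matching covered graph is {\it tight} if every perfect matching has exactly one edge in it. A matching covered graph with no nontrivial tight cut is a {\it brace} if it is bipartite, and a {\it brick} if it is not. Bricks are $3$-connected and bicritical \cite{elp}. Repeatedly contracting the shores of nontrivial tight cuts breaks any matching covered graph into bricks and braces. Lov\'asz \cite{lov} proved that, up to multiple edges, the resulting list does not depend on the cuts used.

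A {\it gap} of a bipartite graph $H[A,B]$ is a pair of nonempty sets $X\subseteq A$ and $Y\subseteq B$ with no edge between them. Its {\it size} is $|X|+|Y|$. The following facts are standard; see \cite{kot,lp}.

\begin{prop}\label{prop:gap}
Let $H[A,B]$ be a bipartite graph with $|A|=|B|=q\ge2$.
\begin{enumerate}[(i)]
\item $H$ is matching covered if and only if every gap has size at most $q-1$. In that case, its nontrivial tight cuts are the cuts with a shore $X\cup(B\sm Y)$, where $(X,Y)$ is a gap of size $q-1$.
\item If $q\ge3$, then $H$ is a brace if and only if every gap has size at most $q-2$. Equivalently, $|N(X)|\ge|X|+2$ for every subset $X$ of a colour class with $1\le|X|\le q-2$.
\end{enumerate}
\end{prop}

\subsection{Thin edges}

To {\it bicontract} a vertex with exactly two neighbours is to shrink it and its neighbours to a single vertex. The reverse operation, {\it bi-splitting}, preserves the property of being matching covered, provided that each half of the split vertex keeps at least one of its old edges. For an edge $e$ of a brick (or brace) $G$, the {\it retract} of $G-e$ is obtained by bicontracting those ends of $e$ that have only two neighbours in $G-e$. The edge $e$ is {\it thin} if $G-e$ is matching covered and its retract is a brick (or brace).\footnote{We count neighbours rather than edges, in agreement with the characterization by barriers in \cite{kot}. The distinction disappears when $G$ is simple. The bound for multigraphs in \cite{zl} uses the other convention.}

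Carvalho, Lucchesi and Murty \cite{clm06} found a thin edge in every brick other than $K_4$, the prism $\overline{C_6}$ and the Petersen graph. The corresponding result for braces goes back to McCuaig \cite{mcc}; the following form is from \cite{clm15}.

\begin{thm}\label{thm:exist}
Every simple brace of order six or more has at least two thin edges.
\end{thm}

A linear lower bound for braces was conjectured in \cite{clm15}. Following partial results of He and Lu (described in \cite{zl}), Zhang and Li \cite{zl} recently proved this conjecture. They showed that a simple brace of order $n\ge6$ has at least $(n+2)/6$ thin edges. For cubic braces they obtained the bound $(n+1)/5$, and showed that its coefficient is optimal.

\subsection{Near-Bipartite Bricks}

Let $R=\{\alpha,\beta\}$ be a pair of edges of a nonbipartite matching covered graph $G$. If $H:=G-R$ is bipartite and matching covered, then $G$ is {\it near-bipartite}, and we call it an {\it $R$-graph}. The ends of $\alpha$ then lie in one colour class of $H$, and those of $\beta$ in the other. An {\it $R$-brick} is an $R$-graph which is a brick. A thin edge $e\notin R$ of an $R$-brick is {\it $R$-thin} if $H-e$ is matching covered. We need two facts from \cite{kot}.

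\begin{prop}\label{prop:kot}
\begin{enumerate}[(i)]
\item If an $R$-graph is not a brick, then some colour class of $H$ has a nonempty subset $X$, containing no end of $\alpha$ or $\beta$, such that $|N(X)|=|X|+1$.
\item If $e$ is an $R$-thin edge of an $R$-brick $G$, then the retract of $G-e$ is an $R$-brick.
\end{enumerate}
\end{prop}

The main result of Kothari \cite{kot} yields a way to generate near-bipartite bricks without leaving that class.

\begin{thm}\label{thm:kot}
{\sc [$R$-thin Edge Theorem]} Apart from $K_4$ and $\overline{C_6}$, all $R$-bricks have an $R$-thin edge.
\end{thm}

Kothari and Carvalho \cite{kc} determined when this edge can be chosen so that the retract is simple. Linear bounds are known for weaker kinds of edges. Zhang, Lu, Wang and Yuan \cite{zlwy} found $(n-6)/2$ removable edges in every near-bipartite brick of order $n$. Lu, Feng and Wang \cite{lfw} found $n/2$ $b$-invariant edges in those, other than $K_4$, which are cubic and essentially $4$-edge-connected. For thin edges of bricks, Xue and Lu \cite{xl} gave a linear bound in the claw-free case.

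\subsection{The number of $R$-thin edges}

Define
\[
\varphi(n,m):=\max\left\{\frac{2(m-n)}5,\ \frac{4m-5n}6,\ m-\frac{7n}5\right\}.
\]
A brick with $n$ vertices and $m$ edges has $n$ even and $m\ge3n/2$. The first term is the largest up to $m=13n/8$, the second from there up to $m=17n/10$, and the third thereafter. Our main result covers the whole range.

\begin{thm}\label{thm:main}
{\sc [$R$-thin Edge Counting Theorem]}
\begin{enumerate}[(i)]
\item Every $R$-brick with $n$ vertices and $m$ edges has at least $\varphi(n,m)-13$ $R$-thin edges.
\item For every even $n\ge36$ and every integer $m\ge3n/2$, some $R$-brick with $n$ vertices and $m$ edges has at most $\varphi(n,m)+17$ $R$-thin edges. It may be chosen simple if $m\le n^2/100$.
\end{enumerate}
\end{thm}

In particular, at least $n/5-13$ edges of an $R$-brick are $R$-thin, at most $7n/5+13$ are not, and both coefficients are best possible. We do not determine the exact additive constant. When $\varphi(n,m)\le13$, which forces $n\le64$, one still needs Theorem~\ref{thm:kot} to obtain an $R$-thin edge.

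We deduce part (i) from the following result.

\begin{thm}\label{thm:brace}
Every simple brace with $n\ge10$ vertices and $m$ edges has at least $\varphi(n,m)$ thin edges.
\end{thm}

Section~\ref{sec:transfer} contains this deduction. Section~\ref{sec:nonthin} describes the non-thin edges of a brace, and Section~\ref{sec:count} counts them. Part (ii) is proved in Section~\ref{sec:examples}, whose examples also show that Theorem~\ref{thm:brace} is sharp, up to an additive constant, in each of the three ranges.

\section{From Near-Bipartite Bricks to Braces}\label{sec:transfer}

\begin{Not}
Let $G$ arise from a bipartite graph $H[A,B]$, with $|A|=|B|\ge2$, by adding an edge $\alpha=a_1a_2$ within $A$ and an edge $\beta=b_1b_2$ within $B$. Put $R:=\{\alpha,\beta\}$. The graph $G^+$ is obtained from $G$ by subdividing $\alpha$ with a vertex $b_0$, subdividing $\beta$ with a vertex $a_0$, and adding the edge $a_0b_0$. It is bipartite, with colour classes $A+a_0$ and $B+b_0$.
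\end{Not}

For example, $K_4$ yields $K_{3,3}$, and $\overline{C_6}$ yields the cube.

\begin{prop}\label{prop:plus}
$G$ is an $R$-brick if and only if $G^+$ is a brace.
\end{prop}
\begin{proof}
Let $G$ be an $R$-brick, and suppose that $G^+$ has a gap $(X,Y)$ of size at least $|A|$. This is not a gap of $H$, so by symmetry $b_0\in Y$. Then $X\subseteq A\sm\{a_1,a_2\}$ is stable in $G$, and $|N_G(X)|\le|B|-(|Y|-1)\le|X|+1$. Deleting two vertices of $N_G(X)$ leaves no perfect matching, although $G$ is bicritical. Hence $G^+$ is a brace.

Conversely, let $G^+$ be a brace. Every gap of $H$ is a gap of $G^+$, so $H$ is matching covered. By Proposition~\ref{prop:gap}(ii) and Hall's Theorem, $G^+-\{a_1,a_2,b_1,b_2\}$ has a perfect matching. It contains $a_0b_0$, and replacing this edge by $\alpha$ and $\beta$ gives a perfect matching of $G$. Thus $G$ is an $R$-graph. A set $X$ as in Proposition~\ref{prop:kot}(i) cannot exist in $G^+$, so $G$ is a brick.
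\end{proof}

An edge of $G^+$ is {\it special} if it is incident with $a_0$, with $b_0$, or with a cubic end of $\alpha$ or $\beta$. There are at most $5+4\cdot2=13$ special edges.

\begin{cor}\label{cor:transfer}
The $R$-thin edges of a simple $R$-brick $G$ of order eight or more are precisely the thin edges of $G^+$ which are not special.
\end{cor}
\begin{proof}
Deleting a special edge of $H$ leaves a vertex of degree one, so no such edge is $R$-thin. Let $e$ be any other edge of $H$. The same vertices are bicontracted in $G-e$ and in $G^+-e$, and none of them is an end of $\alpha$ or $\beta$.

Suppose that a bicontraction identifies the ends of an edge of $R$, say $\alpha$. Then $\alpha$ is in no perfect matching of $G-e$. Also, $b_0$ has only two neighbours in the retract of $G^+-e$, which has order at least six. So $e$ is thin in neither graph.

Otherwise the retract of $G^+-e$ is $(G')^+$, where $G'$ is the retract of $G-e$. If $G'$ is an $R$-brick, then $G-e$ and $H-e$ are matching covered, as they arise from $G'$ and $G'-R$ by bi-splitting. Together with Proposition~\ref{prop:kot}(ii), this shows that $e$ is $R$-thin if and only if $G'$ is an $R$-brick. Now apply Proposition~\ref{prop:plus}.
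\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i), assuming Theorem~\ref{thm:brace}]
An edge with a parallel copy is $R$-thin, and the status of any other edge depends only on the underlying simple graph. Since $\varphi(n,m+1)\le\varphi(n,m)+1$, we may assume that $G$ is simple. The bound is then negative for $n\le6$. For $n\ge8$, Corollary~\ref{cor:transfer} gives at least $\varphi(n+2,m+3)-13\ge\varphi(n,m)-13$ $R$-thin edges.
\end{proof}

\section{Non-thin Edges of Braces}\label{sec:nonthin}

Throughout this section and the next, $J[A,B]$ is a simple brace with $|A|=|B|=q\ge5$. Every definition and statement also applies with $A$ and $B$ interchanged.

The uncrossing arguments with which we begin are standard. Versions of Lemma~\ref{lem:lean}(i) and (ii), Proposition~\ref{prop:support} and Lemma~\ref{lem:indep} appear in \cite{zl}. The critical sets of that paper are our sets $X+a$, where $X$ is a support, and its class $P$ consists of our full vertices.

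\subsection{Lean sets}

A set $X\subseteq A$ {\it covers} the vertices of $N(X)$. Its {\it surplus} is $|N(X)|-|X|$, and it is {\it lean} if its surplus is two. We use Proposition~\ref{prop:gap}(ii) constantly: a nonempty set of at most $q-2$ vertices has surplus at least two. In particular, a set which does not cover all of $B$ has at most $q-3$ vertices. A singleton is lean precisely when its vertex is cubic.

\begin{lem}\label{lem:lean}
Let $X,X'\subseteq A$ and $Y\subseteq B$ be lean.
\begin{enumerate}[(i)]
\item Suppose that $|X\cup X'|\le q-2$. If $X$ and $X'$ meet, then $X\cup X'$ and $X\cap X'$ are lean, and $N(X\cap X')=N(X)\cap N(X')$. If they are disjoint, then $|N(X)\cap N(X')|\le2$.
\item If $|X|\ge2$ and $a$ is the only neighbour of $b$ in $X$, then $X-a$ is lean and $N(X-a)=N(X)-b$. Hence, if $a$ is the only neighbour in a lean set of each of two vertices, then that set is $\{a\}$.
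\item If $X\not\subseteq N(Y)$ and $Y\not\subseteq N(X)$, then $X\sm N(Y)$ and $Y\sm N(X)$ are lean, with neighbourhoods $N(X)\sm Y$ and $N(Y)\sm X$ respectively. Moreover, $|X\cap N(Y)|=|Y\cap N(X)|$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from the identity
\[
|N(X\cup X')|+|N(X)\cap N(X')|=|X\cup X'|+|X\cap X'|+4
\]
and the inclusion $N(X\cap X')\subseteq N(X)\cap N(X')$. Part (ii) follows from $N(X-a)\subseteq N(X)-b$. For (iii), put $k:=|X\cap N(Y)|-|Y\cap N(X)|$. The two neighbourhoods are contained in the stated sets, so the two surpluses are at most $2+k$ and $2-k$. Both are at least two, which forces equality everywhere.
\end{proof}

\subsection{Supports}

Let $ab$ be an edge with $a\in A$. A {\it weak support} for the ordered pair $(a,b)$ is a lean set $X\subseteq A-a$ which covers every neighbour of $a$ except $b$, and does not cover $b$. Then $X+a$ is lean and $|X|\le q-3$. We call $X$ a {\it support} if $|X|\le q-4$, and we also speak of a support {\it at} $a$.

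If $a$ is cubic, then any lean set $X\subseteq A-a$ with $|X|\le q-3$ that covers two neighbours of $a$ is a weak support at $a$. Indeed, if $X$ covered the third neighbour too, then $X+a$ would have surplus one.

\begin{prop}\label{prop:support}
{\sc [Characterization of Non-thin Edges]} An edge $e=ab$ is non-thin if and only if $(a,b)$ has a support. If $X$ is such a support, then its {\rm dual} $Y:=B\sm N(X+a)$ is a support for $(b,a)$, and $e$ is the only edge between $X+a$ and $Y+b$. Furthermore, $J-e$ has a tight cut whose shores have $2|X|+3$ and $2|Y|+3$ vertices.
\end{prop}
\begin{proof}
The graph $J-e$ is matching covered by Proposition~\ref{prop:gap}. Let $X$ be a support. Then $|Y|=q-3-|X|$ lies between $1$ and $q-4$. The set $A\sm(X+a)$ contains $N(Y)$ and has $|Y|+2$ vertices, so it equals $N(Y)$. Thus $Y$ is a support for $(b,a)$, and $(X+a,Y+b)$ is a gap of $J-e$ of size $q-1$. This gives the stated tight cut. Each shore has at least five vertices, and contains one end of $e$ with all its neighbours in $J-e$. So the cut is a nontrivial tight cut of the retract, and $e$ is non-thin.

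Conversely, a nontrivial tight cut of the retract is a tight cut of $J-e$, and so comes from a gap $(X',Y')$ of size $q-1$. As $J$ is a brace, $a\in X'$, $b\in Y'$, and $X'$ is lean. If $X'=\{a\}$, then its shore is shrunk to one vertex in the retract. Hence $|X'|\ge2$, and likewise $|Y'|\ge2$. By Lemma~\ref{lem:lean}(ii), $X'-a$ is a support.
\end{proof}

Weak supports for two distinct edges at $a$ are {\it independent} if their neighbourhoods have exactly one vertex in common. In that case they are disjoint, $a$ is cubic, and the common vertex is the third neighbour of $a$.

\begin{lem}\label{lem:indep}
Let $X_1$ and $X_2$ be weak supports for $(a,b_1)$ and $(a,b_2)$, where $b_1\ne b_2$.
\begin{enumerate}[(i)]
\item If $|X_1\cup X_2|\le q-3$, then they are independent.
\item If they are independent, then every support for the third edge at $a$ is independent of both.
\end{enumerate}
\end{lem}
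\begin{proof}
(i) Apply Lemma~\ref{lem:lean}(i) to $X_1+a$ and $X_2+a$. Their intersection is lean, and in it $a$ is the only neighbour of $b_1$ and of $b_2$. So it is $\{a\}$. Thus $a$ is cubic and $N(X_1+a)\cap N(X_2+a)=N(a)$.

(ii) Let $X_3$ be a support for the third pair $(a,h)$, and let $x\in X_2$ be a neighbour of $h$. The dual of $X_3$ contains a neighbour $y\ne h$ of $x$. Neither $X_1$ nor $X_3$ covers $y$, so (i) applies to these two sets. The same argument works for $X_2$ and $X_3$.
\end{proof}

A vertex is {\it full} if there are three pairwise independent supports at it. By Lemma~\ref{lem:indep}(ii), a vertex with two independent supports and no thin edge is full. The same lemma, applied twice, shows that {\it any} two supports for distinct edges at a full vertex are independent.

\subsection{Cycles of length four}

Suppose that cubic vertices $a$ and $a'$ have two common neighbours. Their third neighbours are distinct, since $\{a,a'\}$ has surplus at least two. So $\{a'\}$ is a support for the third edge at $a$.

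\begin{lem}\label{lem:twins}
Let $a$ and $a'$ be cubic vertices with common neighbours $b$ and $h$.
\begin{enumerate}[(i)]
\item If $a$ is incident with no thin edge, then $a$ is full.
\item If $b$ is cubic, and $X$ and $X'$ are supports for $(a,h)$ and $(a',h)$, then $X\cup X'\cup\{a,a'\}$ has $q-1$ vertices, and $h$ is cubic.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A support $X$ for $(a,b)$ or $(a,h)$ does not contain $a'$. Nor does it cover the third neighbour of $a'$, as otherwise $X\cup\{a,a'\}$ would have surplus one. So supports for these two pairs are independent by Lemma~\ref{lem:indep}(i).

(ii) Both supports contain the third neighbour of $b$, and neither covers $h$. Hence $X\cup X'$ is lean. Adding $a$ and $a'$ adds only $h$ to its neighbourhood. The resulting set has surplus one, and so has $q-1$ vertices. Therefore $h$ has only one neighbour besides $a$ and $a'$.
\end{proof}

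\begin{lem}\label{lem:rung}
Suppose that $N(a)=\{b,b_1,b_2\}$, $N(b)=\{a,a_1,a_2\}$, and that $a_1b_1$ and $a_2b_2$ are edges. Then these two edges are thin.
\end{lem}
\begin{proof}
A support for $(a_1,b_1)$ covers $b$ and avoids $a$, so it contains $a_2$. Similarly its dual contains $b_2$. But no edge joins a support to its dual.
\end{proof}

\begin{lem}\label{lem:full}
{\sc [The Full Vertex Lemma]} Let $a$ be a full vertex, let $N(b)=\{a,x_1,x_2\}$, and let $Y$ be a support for $(b,x_1)$. Suppose that $Y$ is a singleton, or is independent of a support $Y'$ for another edge at $b$. Then there is a $4$-cycle $abx_2c$ of cubic vertices, and the edge $x_2c$ lies in no other $4$-cycle.
\end{lem}
\begin{proof}
We first record a consequence of Lemma~\ref{lem:lean}(iii).
\begin{quote}
$(*)$ If $S$ is a support for $(u,v)$ and $S'$ is a support for $(v,w)$, where $w\ne u$, then $S\subseteq N(S')$ or $S'\subseteq N(S)$.
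\end{quote}
Otherwise $u\in N(S')\sm S=N(S'\sm N(S))$, whereas the only neighbour of $u$ outside $N(S)$ is $v$.

Write $N(a)=\{b,c_1,c_2\}$. Choose supports $X_1,X_2,X_3$ at $a$ which cover $\{b,c_1\}$, $\{b,c_2\}$ and $\{c_1,c_2\}$, respectively. They are pairwise independent, and we may choose the labels so that $x_1\in X_1$ and $x_2\in X_2$.

\case1 $Y\subseteq N(X_3)$.

As $Y$ covers $x_2$, we have $Y\cap N(X_2)=\{c_2\}$, and $c_2x_2$ is an edge. Since $x_1\notin N(Y)$ and $c_2\notin N(X_1)$, the set $Y\sm N(X_1)$ is lean. In it, $c_2$ is the only neighbour of $a$ and of $x_2$. So this set is $\{c_2\}$, and $c_2$ is cubic. The third neighbour of $c_2$ lies in $X_3$. Thus $x_2$ is the only neighbour in $X_2$ of $b$ and of $c_2$, whence $X_2=\{x_2\}$. The cycle $abx_2c_2$ therefore consists of cubic vertices. No other $4$-cycle contains $x_2c_2$, because $N(x_2)\cap N(X_3)=\{c_2\}$ and $c_1\notin N(x_2)$.

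\case2 $Y\not\subseteq N(X_3)$.

We derive a contradiction. By $(*)$, $X_3\subseteq N(Y)$. Since $Y$ contains $c_1$ or $c_2$, it is not a singleton, so $Y'$ exists. If $Y'$ covered $a$, it would also cover a vertex of $X_3$, contrary to independence. So $Y'$ is a support for $(b,a)$, and $N(Y)\cap N(Y')=\{x_2\}$. As $Y'$ covers both $x_1$ and $x_2$, it is contained in neither $N(X_1)$ nor $N(X_2)$. By $(*)$, $X_1\cup X_2\subseteq N(Y')$.

Consequently, the lean set $W:=X_1\cup X_2\cup\{a\}$ satisfies $W\cap N(Y)=\{a,x_2\}$. Hence $c_1\notin Y$, $c_2\in Y$, and $x_2$ is the only neighbour of $c_2$ in $X_2$. As before, $X_2=\{x_2\}$. The third neighbour of $x_2$ lies in $Y'$, and so $Y\cap N(W)=\{c_2\}$. This contradicts the last assertion of Lemma~\ref{lem:lean}(iii).
\end{proof}

\section{Counting Non-thin Edges}\label{sec:count}

Here we prove Theorem~\ref{thm:brace}. Let $J$ have $n=2q$ vertices, $m$ edges and $t$ thin edges. Until Section~\ref{sec:end}, we assume that $J$ has a $4$-cycle. We use this cycle to assign non-thin edges to their ends. This leads to two upper bounds on $m-t$, which we then estimate locally.

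\subsection{Owners}

\begin{Not}
Fix a $4$-cycle of $J$, called the {\it root}. A vertex or a set is {\it inner} if it avoids the root. An inner vertex $a$ {\it owns} the edge $ab$ if $(a,b)$ has an inner support. We write $o(a)$ for the number of edges owned by $a$, and call $a$ an {\it owner} if $o(a)\ge1$. An edge is {\it double} if both ends own it.
\end{Not}

Each colour class has $q-2$ inner vertices, so Lemma~\ref{lem:lean}(i) applies to any two inner lean sets in the same class. Note also that a cubic vertex with two inner neighbours is inner.

\begin{lem}\label{lem:own}
\begin{enumerate}[(i)]
\item Every non-thin edge which is not an edge of the root has an owner.
\item If $X$ is an inner lean set with $2\le|X|\le q-3$, and $x$ is the only neighbour of $v$ in $X$, then $x$ owns $xv$.
\item Let $o(a)\ge2$. Then $a$ is cubic, inner weak supports for distinct edges at $a$ are independent, and every inner weak support at $a$ is a support.
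\item Every full inner vertex owns at least two edges.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $X$ be a support for $(a,b)$ and $Y$ its dual. If both $X+a$ and $Y+b$ meet the root, then an edge of the root joins them, and this edge must be $ab$.

(ii) This is Lemma~\ref{lem:lean}(ii).

(iii) There are $q-3$ inner vertices in $A-a$, so Lemma~\ref{lem:indep}(i) applies. An inner weak support is disjoint from an inner support for another edge, and so has at most $q-4$ vertices.

(iv) Two subsets of $A$ that meet the root cover both root vertices of $B$. Hence at most one of three pairwise independent supports meets the root.
\end{proof}

Two inner cubic vertices with two common neighbours are {\it twins}. Each of them owns its third edge. A {\it cluster} is the vertex set of a nontrivial component of the graph in which twins are adjacent. By Lemma~\ref{lem:lean}(i), any subset of a cluster which is connected in this graph is lean.

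\begin{lem}\label{lem:leader}
A cluster has at most one full vertex which owns only two edges.
\end{lem}
\begin{proof}
Suppose that $a$ and $a^*$ are two such vertices. Let $S$ and $S^*$ be supports at them for the edges that they do not own. Both sets meet the root. Let $P$ be the vertex set of a path of twins from $a$ to $a^*$. By Lemma~\ref{lem:own}(iii), $P-a$ is a support for an edge owned by $a$, and $P-a^*$ is a support for an edge owned by $a^*$.

Let $S'$ be a support for the remaining edge at $a$. Then $S$, $P-a$ and $S'$ are pairwise independent. So $S\cap P=\emptyset$, and $S\cup P$ covers no vertex of the nonempty set $N(S')\sm N(a)$. It follows that $(S+a)\cup(P-a^*)$ is lean and has at most $q-4$ vertices. It is therefore a support at $a^*$ for the same edge as $P-a^*$, and so is independent of $S^*$. This is impossible, as both meet the root.
\end{proof}

In each cluster choose a {\it leader}: the vertex of Lemma~\ref{lem:leader} if there is one, and an arbitrary vertex otherwise.

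\subsection{Two upper bounds}

Let $T$ be the set of vertices $v$ with $o(v)\ge2$ such that no neighbour of $v$ lies in a cluster, and no neighbour of $v$ owns its edge to $v$. Put $T_3:=\{v\in T: o(v)=3\}$. We shall show that each vertex of $T$ is offset by a vertex which owns nothing.

\begin{lem}\label{lem:T}
Let $X$ be an inner support for $(a,b)$, where $a$ is inner. Then $N(X)$ has at least two vertices outside $T$, and at least three outside $T_3$.
\end{lem}
\begin{proof}
First let $X=\{x\}$. If $a$ is cubic, then $x$ lies in a cluster and $N(x)\cap T=\emptyset$. Otherwise $N(a)=N(x)+b$. Let $v\in T\cap N(x)$. Every set that covers $x$ also covers $a$, so $v$ does not own $va$. Thus $v\notin T_3$, and $(v,x)$ has an inner support $Y_v$. This support covers $a$ but not $x$, so it contains $b$. If there were two such vertices $v$ and $v'$, then $Y_v\cup Y_{v'}$ would be lean, and adding $v$ and $v'$ would give an inner set of surplus one. So $|T\cap N(x)|\le1$, as required.

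Now let $|X|\ge2$. By Lemma~\ref{lem:own}(ii), each $v\in T\cap N(X)$ has at least two neighbours in $X$. Hence every support at $v$ meets $N(X)$. Call an inner support {\it maximal} if it is maximal under inclusion among the inner supports for its pair. We claim that a maximal support $Y$ at a vertex $v\in T\cap N(X)$ meets $N(X)\sm T$.

We use induction on $|Y|$. Take $v'\in Y\cap N(X)$; we may assume that $v'\in T$. There are two disjoint maximal supports at $v'$, and one of them, say $Y'$, avoids $v$. The set $Y\cup Y'=Y\cup(Y'+v')$ is lean and avoids $v$. By Lemma~\ref{lem:own}(iii), it is a support for the same pair as $Y$. Hence $Y'\subseteq Y-v'$, and the claim follows by induction.

Thus each $v\in T\cap N(X)$ yields $o(v)$ distinct vertices of $N(X)\sm T$. As $|N(X)|\ge3$, both assertions follow.
\end{proof}

\begin{lem}\label{lem:match}
{\sc [The Matching Lemma]} There is an injection $\mu$ which maps each vertex of $T$ to an inner neighbour that is not an owner.
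\end{lem}
\begin{proof}
It suffices to treat $T\cap B$. Let $a_1,\dots,a_r$ be the owners in $A$, and let $X_i$ be a smallest inner support at $a_i$. Order them so that $|X_1|\le\dots\le|X_r|$. Let $X_{r+1}$ be the lean set of all inner vertices of $A$. For $1\le i\le r+1$, put
\[
U_i:=\bigcup_{j<i}(X_j+a_j),\qquad S_i:=(T\cap N(X_i))\sm N(U_i).
\]
Since $a_j$ owns no edge to $T$, we have $T\cap N(a_j)\subseteq N(X_j)$. So the sets $S_i$ partition $T\cap B$. Also $|S_i|\le|X_i|$: this follows from Lemma~\ref{lem:T} if $i\le r$, and is clear if $i=r+1$.

Let $S\subseteq S_i$. If $X_i\sm N(S)$ is nonempty, then it has surplus at least two and its neighbours lie in $N(X_i)\sm S$. This gives $|X_i\cap N(S)|\ge|S|$. The same inequality holds if $X_i\subseteq N(S)$. By Hall's Theorem, $S_i$ can be matched into $X_i$, and necessarily into $X_i\sm U_i$. These sets are pairwise disjoint, so we obtain an injection $\mu$.

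Suppose that $v\in S_i$ and $x:=\mu(v)$ is an owner $a_j$. Then $j>i$, so $|X_j|\ge|X_i|$. If $X_i$ met $X_j$, then Lemma~\ref{lem:lean}(i) and (ii), applied to $X_i\cap(X_j+x)$, would show that $X_i\cap X_j$ is a support at $x$. It is contained in $X_i-x$, contrary to the choice of $X_j$. So $X_i$ and $X_j$ are disjoint.

Both sets cover the cubic vertex $v$. By Lemma~\ref{lem:own}(ii), each is a singleton or contains two neighbours of $v$. Hence $X_i=\{x\}$. The vertex $x$ has no twin, since $v\in T$. Therefore $X_j$ is not a singleton, and it contains both other neighbours of $v$. For the same reason $a_i$ is not cubic, so $N(x)\subseteq N(a_i)$. Thus $a_i$ is a neighbour of $v$ and lies in $X_j$. But then $X_j$ covers all neighbours of $x$, a contradiction.
\end{proof}

\begin{lem}\label{lem:merge}
{\sc [The Merging Lemma]} Let $p$ be the sum of $|K|-1$ over all clusters $K$. Then
\[
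\sum_v o(v)\le n-4+p-|T_3|.
\]
\end{lem}
\begin{proof}
We count the pairs $(a,b)$ such that $a\in A$ owns $ab$. Call a pair {\it short} if a twin of $a$ forms a support for it, and {\it long} otherwise. Let $p_A$ be the contribution to $p$ of the clusters in $A$.

There are at most $2p_A$ short pairs. To see this, build a cluster one vertex at a time, so that each new vertex $a$ has a twin in the current lean set $W$. Exactly two neighbours of $a$ lie in $N(W)$, and every twin of $a$ in $W$ is adjacent to these two. If there are several such twins, then they already support one another. So adding $a$ creates at most two new short pairs.

For each long pair $(a,b)$, choose a smallest inner support $X$. Start with the hypergraph on the inner vertices of $A$ whose hyperedges are the pairs of twins. Add the hyperedges $X+a$ one by one, in nondecreasing order of size. We claim that, just before $X+a$ is added, the component of $a$ is disjoint from $X$.

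Suppose not, and follow a chain of hyperedges from $a$ until one of them, say $Z$, first meets $X$. Let $W$ be the union of $\{a\}$ and the preceding hyperedges of the chain. Then $W\cup Z$ is lean. Intersecting it with $X+a$ shows that $Z\cap X$ is a support for $(a,b)$, so $X\subseteq Z$. Since $|Z|\le|X|+1$, we have $Z=X+z$ for some $z\in W$.

If $z\ne a$, then $W$ is lean, so $|N(W)\cap N(X)|\le2$. Each of $a$ and $z$ has exactly one neighbour outside $N(X)$. Hence they are twins, and $\{z\}$ is a support for $(a,b)$. This is a contradiction.

If $z=a$, then $Z$ is not a pair of twins, because $(a,b)$ is long. So $Z$ was added for another long pair $(a',b')$, and $a'\in X$. Now $a'$ is the only neighbour of $b'$ in $X$. If $|X|\ge2$, then $X-a'$ is a smaller support for $(a',b')$ than $Z-a'$. If $|X|=1$, then $\{a\}$ and $\{a'\}$ are both lean, and $Z$ is a pair of twins. Either way we have a contradiction, and the claim is proved.

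Let $M:=\mu(T_3\cap B)$. This set contains no owner. It contains no chosen support $X$ either, since $|N(X)\cap T_3|<|X|$ by Lemma~\ref{lem:T}. Initially, $q-2-p_A-|M|$ components are not contained in $M$. By the claim, each long pair decreases this number. Hence the total number of pairs is at most $q-2+p_A-|T_3\cap B|$. Add the same bound for $B$.
\end{proof}

A vertex is {\it active} if it lies in a cluster or owns at least two edges. Active vertices are cubic owners. Give each double edge one unit of {\it credit}. If it has just one active end, that end receives the whole unit. If it has two, divide the unit so that each receives at least $s$; we shall use $s=1/2$ and $s=2/5$. Let $\sigma(v)$ be the total credit of $v$. Writing $[\,\cdot\,]$ for the indicator of a statement, we define, for each active vertex $v$,
\begin{align*}
\xi(v)&:=[\,v\text{ lies in a cluster and is not its leader}\,]-[\,v\in T_3\,]-\sigma(v),\\
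\eta(v)&:=o(v)-1-[\,v\in T\,]-\sigma(v).
\end{align*}
Both functions are zero on the other vertices, and we extend them to sets by summation. Put $V:=V(J)$. Lemma~\ref{lem:own}(i) gives $m-t\le4+\sum o(v)-\sum\sigma(v)$. By the Matching Lemma there are at most $n-4-|T|$ owners. The Merging Lemma and this fact give, respectively,
\begin{equation}\label{eq:two}
m-t\le n+\xi(V)\qquad\text{and}\qquad m-t\le n+\eta(V),
\end{equation}
however the credit is divided.

\subsection{Ladders and fans}

To estimate $\xi(V)$ and $\eta(V)$, we collect some of the active vertices into groups.

A {\it square} is a $4$-cycle of inner cubic vertices. Its vertices are active. In the Full Vertex Lemma, if $a$ and $b$ are inner, then $abx_2c$ is a square; for otherwise $x_2c$ would be an edge of the root.

Two squares that meet share an edge. They share only one, since no two cubic vertices have the same neighbourhood. No vertex lies in three squares, since its neighbourhood would have surplus at most one. Hence a square meets at most two others, and does so along opposite edges. A closed chain of squares would be all of $J$, whereas squares avoid the root. Each component of the union of the squares is therefore a copy of $P_r\,\square\,K_2$ with $r\ge2$. In this section, a {\it ladder} means such a component. It has $r$ {\it rungs}, $2(r-1)$ {\it rails} and four {\it corners}.

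The third edge at a corner is a {\it leg}, and the corner owns it. Each colour class of a ladder is lean. So the four legs end at four distinct vertices outside the ladder.

\begin{claim}\label{cl:full}
Let $a$ be a full inner vertex in no ladder. Then $a$ has no active neighbour, $\xi(a)\le0$ and $\eta(a)\le1$. Such vertices can be assigned distinct neighbours, called their {\rm partners}, so that the partner of $a$ owns no edge except possibly its edge to $a$.
\end{claim}
\begin{proof}
Suppose that $b$ is an active neighbour. The other two neighbours of $b$ lie in independent supports at $a$, so any twin of $b$ is adjacent to $a$. Thus the Full Vertex Lemma applies, whether $b$ has a twin or $o(b)\ge2$. It puts $a$ in a square, a contradiction.

If $a\in T$, let its partner be $\mu(a)$. Otherwise some neighbour owns its edge to $a$. That neighbour is inactive, so it owns no other edge, and we take it as the partner. If $o(a)=3$, then $a\in T_3$ or $\sigma(a)\ge1$. If $o(a)=2$, then $a$ is a leader or lies in no cluster. The inequalities follow.
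\end{proof}

An active vertex is {\it ordinary} if it is neither full nor in a ladder. By Lemmas~\ref{lem:twins}(i) and~\ref{lem:own}(iii), every ordinary vertex is incident with a thin edge. An {\it ear} is an ordinary vertex which owns just one edge. An ear has a twin, and all its twins share the same two neighbours with it.

\begin{claim}\label{cl:ear}
Let $uv$ be a non-thin edge with active ends that is not a rung or a rail. If $v$ does not own it, then $v$ is an ear.
\end{claim}
\begin{proof}
The vertex $v$ is in no ladder, since corners own their legs. By Claim~\ref{cl:full} it is ordinary. It owns neither $uv$ nor its thin edge.
\end{proof}

For a set $U$ of vertices, let $\tau(U)$ be the number of thin edges with an end in $U$.

\begin{claim}\label{cl:ladder}
Each ladder $L$ extends to a set $U\supseteq V(L)$, called its {\rm group}, such that
\begin{gather*}
\xi(U)\le\tfrac32\tau(U)\quad\text{and}\quad \xi(U)+\eta(U)\le\tau(U)+\tfrac12|U|\qquad\text{if }s=\tfrac12,\\
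\xi(U)+4\eta(U)\le2|U|\qquad\text{if }s=\tfrac25.
\end{gather*}
Every vertex of $U\sm V(L)$ is an ear whose only twin lies in $L$. Every thin edge with an end in $U$ is an edge of $L$, or joins such an ear to a noncubic vertex.
\end{claim}
\begin{proof}
Let $L$ have $r$ rungs.

\case1 $r\ge3$.

Put $U:=V(L)$. A vertex which is not a corner owns both its rails, so $2(r-3)$ rails are double. Suppose that a colour class of $L$ is not a whole cluster. Then one of its vertices, say $a$, has a twin outside $L$. This twin has at most one neighbour in $L$. Hence $a$ is a corner, and the twin is adjacent to the other ends of the leg and of the rung at $a$. So $a$ owns its rail, which is a further double edge. Thus each colour class contributes a leader or a further double rail.

Let $k$ be the number of non-thin rungs, and let $\sigma'$ be the credit that $U$ receives from the legs. Then
\begin{align*}
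\xi(U)&\le2r-2-2(r-3)-\sigma'=4-\sigma',\\
\eta(U)&\le\bigl(2(r-1)+k+4\bigr)-2r-\sigma'=2+k-\sigma'.
\end{align*}
If $k=0$, then $\tau(U)\ge3$ and $|U|\ge6$, and the three inequalities hold.

Otherwise, by Lemma~\ref{lem:rung}, $r=3$ and only the middle rung is non-thin. An inner support for this rung avoids $L$ and covers two corners. So it contains the outer ends of their legs, and both legs are double by Lemma~\ref{lem:own}(ii). Hence $\sigma'\ge2s$. With $k=1$, $\tau(U)=2$ and $|U|=6$, the three inequalities hold again.

\case2 $r=2$.

Let $k$ be the number of non-thin edges of the square $L$. If $k\ge3$, then two adjacent vertices $a,b$ of $L$ are full by Lemma~\ref{lem:twins}(i). The Full Vertex Lemma, with $bx_2$ the leg at $b$, then gives a second square through $ab$. Hence $k\le2$.

Write $L=aba'b'$, and suppose that $a$ owns $ab'$. We associate with this pair $(a,b')$ the leg $bx$ at $b$, and do likewise for each owned edge of $L$ and each of its owners. By Lemma~\ref{lem:twins}(ii), $a'$ does not also own $a'b'$. So distinct pairs have distinct associated legs.

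In an inner support for $(a,b')$, the only neighbour of $b$ is $x$. If $bx$ is not double, then this support is $\{x\}$, so $x$ is a twin of $a$. By Claim~\ref{cl:ear}, $x$ is then an ear. Its thin edge is $xc$, where $ac$ is the leg at $a$. The vertex $c$ is noncubic, since $abxc$ is not a square. Every twin of $x$ is adjacent to $b$ and $c$, so $a$ is the only one.

Let $d$ of the associated legs be double, and let the other $j$ lead to ears as above. Let $U$ consist of $V(L)$ and these $j$ ears. Exactly $d+j-k\ge0$ edges of $L$ are double. If a vertex of $L$ has a twin outside $L$, then that twin is the outer end of an associated leg. Hence at most $d$ of the two clusters meeting $L$ are not contained in $U$. It follows that
\begin{align*}
\xi(U)&\le(4+j)-(2-d)-(d+j-k)-sd=2+k-sd,\\
\eta(U)&\le(d+j)-(d+j-k)-sd=k-sd.
\end{align*}
Also $\tau(U)=4-k+j$ and $|U|=4+j$. The required inequalities thus follow from
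\[
5k\le8+d+3j,\qquad 3k\le4+d+\tfrac32j,\qquad 5k\le6+2d+2j,
\]
all of which hold because $k\le2$ and $k\le d+j$.
\end{proof}

A {\it centre} is an ordinary vertex outside $T$ which owns two edges and is incident with no double edge.

\begin{claim}\label{cl:fan}
For each centre $a$, one can choose a cluster $K\subseteq N(a)$ such that the set $U:=K+a$, called a {\rm fan}, consists of ordinary vertices and satisfies
\[
\xi(U)+\eta(U)\le|U|\qquad\text{and}\qquad\xi(U)+4\eta(U)\le2|U|.
\]
The fans and the groups of the ladders are pairwise disjoint.
\end{claim}
\begin{proof}
Let $ah$ be the thin edge at $a$. No neighbour of $a$ owns its edge to $a$. Since $a\notin T$, some neighbour lies in a cluster $K$. Moreover, every twin of a neighbour of $a$ is adjacent to $a$, so $K\subseteq N(a)$. The second common neighbour of two twins in $K$ is noncubic, as $a$ lies in no square. In particular, $K$ determines $a$.

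By Claim~\ref{cl:ear}, each vertex of $K-h$ is an ear. Suppose that $h\in K$. It is ordinary, because $ah$ is thin and $a$ is in no ladder. It has a noncubic neighbour $w$, by the previous paragraph. Two disjoint inner supports at $a$ cover $h$, so $w$ is the only neighbour of $h$ in one of them. That support is not $\{w\}$, so $w$ owns $wh$. If $o(h)=2$, then $wh$ is double and $\sigma(h)\ge1$.

Thus $\eta(v)\le0$ for all $v\in K$, whereas $\eta(a)=1$. Also $\xi(U)\le|K|$, since $K$ contains its leader. As $|K|\ge2$, both inequalities follow. The values of $\eta$ show that $K$ contains no centre. Finally, $K$ meets no ladder, and hence no group, and a centre lies in no group.
\end{proof}

An ordinary vertex is {\it loose} if it lies in no fan and no group. A loose vertex $v$ is not a centre, so it has one of the following two types:
\begin{enumerate}[(L1)]
\item $v$ is an ear or belongs to $T$; then $\xi(v)\le1$ and $\eta(v)\le0$.
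\item $o(v)=2$ and $v$ is incident with a double edge; then $\xi(v)\le1-\sigma(v)$ and $\eta(v)=1-\sigma(v)$.
\end{enumerate}

\subsection{Three estimates}

\begin{prop}\label{prop:a}
If $s=1/2$, then $\xi(V)\le3t/2$.
\end{prop}
\begin{proof}
Divide each thin edge equally among those of its ends that lie in clusters. A group $U$ receives $\tau(U)$, which suffices by Claim~\ref{cl:ladder}. Outside the groups, $\xi\le1$, and $\xi$ can be positive only at an ordinary vertex of a cluster. It is enough to arrange that each such vertex $a$ has at least $2/3$.

Suppose that $a$ has received less than $1$. Then it has exactly one thin edge $ab$, and $b$ lies in a cluster. Let $a'$ be a twin of $a$. Their common neighbours are $b$ and a vertex $h$, which is noncubic since $a$ lies in no square. As $ah$ is non-thin, Lemma~\ref{lem:twins}(ii) shows that $a'h$ is thin. This edge went entirely to $a'$. The vertex $a'$ lies in no group, by the last two assertions of Claim~\ref{cl:ladder}. Transfer $1/6$ of the edge $a'h$ to $a$.

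For a fixed edge $a'h$, there are at most two choices of $b$. Each gives at most one recipient. Indeed, with two recipients all neighbours of $b$ would be inner and cubic, and a twin of $b$ would yield a square containing a recipient. So $a'$ keeps at least $2/3$, and $a$ now has $2/3$.
\end{proof}

\begin{prop}\label{prop:b}
If $s=1/2$, then $\xi(V)+\eta(V)\le t+n/2$.
\end{prop}
\begin{proof}
Give $1/2$ to each vertex, and divide each thin edge equally among its active ends. The groups receive enough by Claim~\ref{cl:ladder}. A vertex as in Claim~\ref{cl:full} and its partner together receive $1$, which is enough. Every ordinary vertex receives at least $1$. This suffices for the fans by Claim~\ref{cl:fan}, and for the loose vertices by (L1) and (L2).
\end{proof}

\begin{prop}\label{prop:c}
The credit can be divided, with $s=2/5$, so that $\xi(V)+4\eta(V)\le2n$.
\end{prop}
\begin{proof}
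Call $\xi(v)+4\eta(v)$ the {\it cost} of $v$. A loose vertex of type (L2) is {\it needy} if it lies in a cluster, has exactly one double edge, and the other end of that edge is active. If a double edge has exactly one needy end, give $3/5$ to that end and $2/5$ to the other. Divide all other double edges equally among their active ends.

The groups, the fans, and the pairs consisting of a full vertex and its partner all have average cost at most $2$. A vertex of type (L1) has cost at most $1$. A vertex $v$ of type (L2) in no cluster has cost $4-5\sigma(v)\le2$. One in a cluster has cost at most $5-5\sigma(v)$, which is at most $2$ when $\sigma(v)\ge3/5$.

It remains to consider a double edge $ab$ with two needy ends. Together they cost at most $5$, so we must pass one unit of cost elsewhere. Write
\[
N(a)=\{b,b',h\}\qquad\text{and}\qquad N(b)=\{a,a',w\},
\]
where $ah$ and $bw$ are thin. Let $X$ and $Y$ be smallest inner supports for $(a,b')$ and $(b,a')$. The set $Y$ covers $a$, and neither $b'$ nor $h$ owns its edge to $a$. By Lemma~\ref{lem:own}(ii), $Y$ is $\{b'\}$, is $\{h\}$, or contains both. Likewise $X$ is $\{a'\}$, is $\{w\}$, or contains both.

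\case1 $Y=\{b'\}$ or $X=\{a'\}$.

By symmetry let $Y=\{b'\}$. Then $b'$ is a twin of $b$, and is an ear by Claim~\ref{cl:ear}. It is loose because $b$ is. Pass the unit to $b'$, whose cost becomes at most $2$. This happens to $b'$ only once, since $ab'$ is the only non-thin edge at $b'$ that it does not own.

\case2 Case 1 does not apply, and $Y=\{h\}$ or $X=\{w\}$.

By symmetry let $Y=\{h\}$. Then $h$ is a twin of $b$. The vertex $w$ is noncubic, as $abwh$ is not a square. Hence $X$ contains both $w$ and $a'$. The third neighbour of $h$ lies in an inner support for $(a,b)$, which is disjoint from $X$. So $w$ is the only neighbour of $h$ in $X$, and $w$ owns $wh$.

The vertex $w$ is inactive, and it is not a partner because $h$ is not full. Pass the unit to $w$. This happens to $w$ only once: it owns just the edge $wh$, and $ha$ is the only thin edge at $h$.

\case3 $\{a',w\}\subseteq X$ and $\{b',h\}\subseteq Y$.

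By Lemma~\ref{lem:lean}(iii), $X\sm N(Y)$ is lean. It contains $a'$ but not $w$. Since $a'$ does not own $a'b$, this set is $\{a'\}$. So $a'$ is cubic, and
\begin{equation}\label{eq:w}
N(w)\subseteq N(X)\subseteq Y\cup N(a').
\end{equation}
Let $y$ be a twin of $b$. By the choice of $Y$, the set $\{y\}$ is a support for $(b,a)$. Thus $y$ is adjacent to $w$ and $a'$.

We show that $a'$ is inactive. Otherwise it is an ear by Claim~\ref{cl:ear}, and has a twin adjacent to $b$. That twin is not $w$, because $bwya'$ is not a square. It is not $a$ either, for then $\{a'\}$ would be a support for $(a,b')$ smaller than $X$.

Next we show that no neighbour of $a'$ is full, so that $a'$ is not a partner. Write $N(a')=\{b,y,y'\}$. The vertex $b$ is ordinary. If $y'$ were full, then $b$ and $y$ would lie in independent supports at $y'$, although they have two common neighbours. Suppose that $y$ is full. By Lemma~\ref{lem:own}(iii) and (iv), $Y+b$ is a support at $y$, covering $w$ and $a'$. A support for $(y,a')$ then avoids both $Y$ and $N(a')$, yet it covers $w$. This contradicts \eqref{eq:w}.

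By symmetry, $b'$ is also cubic, inactive and not a partner. Pass $1/2$ to each of $a'$ and $b'$. Such a vertex receives $1/2$ at most once along each of its edges, and so at most $3/2$ in all.

\smallskip
The recipients in the three cases are, respectively, active, noncubic, and inactive cubic vertices. So no vertex is a recipient in two different cases, and the average cost is at most $2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:brace}}\label{sec:end}

Suppose first that $J$ has a $4$-cycle. Combining \eqref{eq:two} with Propositions~\ref{prop:a}, \ref{prop:b} and~\ref{prop:c}, we obtain
\[
m-t\le n+\tfrac32t,\qquad 2(m-t)\le2n+t+\tfrac12n,\qquad 5(m-t)\le7n.
\]
Together these say that $t\ge\varphi(n,m)$.

For braces without $4$-cycles, we use induction on $m$. Such a brace has minimum degree at least three and girth at least six, so $n\ge14$. Let $e$ be a thin edge, given by Theorem~\ref{thm:exist}, and let $J'$ be the retract of $J-e$. It has $n-2i\ge10$ vertices and $m-1-2i$ edges, for some $i\in\{0,1,2\}$. It is simple, since parallel edges in $J'$ would yield a $4$-cycle in $J$. As $\varphi(n,m)\le\varphi(n-2i,m-1-2i)+1$, it suffices to show that each thin edge $f$ of $J'$ is thin in $J$.

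The graph $J-e-f$ arises from $J'-f$ by bi-splitting, so it is matching covered. One of its braces is the retract of $J'-f$, which has at least $n-8$ vertices.

Suppose that $f$ is non-thin in $J$. In the absence of $4$-cycles, no support is a singleton, any two vertices of a colour class have at least five neighbours, and any three have at least six. So every support has at least four vertices. By Proposition~\ref{prop:support}, $J-f$ has a tight cut with at least $11$ vertices in each shore. The same shores give a tight cut of $J-e-f$. By Lov\'asz's uniqueness theorem, every brace of $J-e-f$ then has at most $n-10$ vertices, a contradiction. \qed

\section{Near-Bipartite Bricks with Few $R$-thin Edges}\label{sec:examples}

We build braces with few thin edges, and turn them into $R$-bricks by Proposition~\ref{prop:plus}.

\subsection{Poles}

A subset of a colour class is {\it sound} if each of its nonempty subsets has surplus at least two. Two rules are immediate:
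\begin{enumerate}[(S1)]
\item The union of two disjoint sound sets, whose neighbourhoods share at most two vertices, is sound.
\item If $X$ is sound, and $a$ has at least three neighbours, not all in $N(X)$, then $X+a$ is sound.
\end{enumerate}

A {\it pole} is a bipartite graph $K$, with colour classes $A(K)$ and $B(K)$ of equal size, together with two pendant edges (its {\it legs}) at each class, such that both classes are sound. The four outer ends of the legs count as distinct neighbours, but not as vertices of $K$. A single edge with two legs at each end is a pole. By (S2), so is a ladder with a leg at each corner. A {\it domino} is such a ladder with three rungs.

The {\it join} of poles $K_1,\dots,K_r$, where $r\ge2$, is obtained from their disjoint union as follows.
\begin{itemize}
\item Add vertices $p_0,\dots,p_r$ to the class $B$. Make the two legs at $A(K_i)$ end at $p_{i-1}$ and $p_i$.
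\item Add vertices $z_1,\dots,z_{r-1}$ to the class $A$, with $N(z_i)=\{p_0,p_i,p_{i+1}\}$.
\item Attach new legs at $p_0$ and $p_r$.
\item Repeat these steps with $A$ and $B$ interchanged, using new vertices $p'_i$ and $z'_i$.
\end{itemize}

The join is a pole. Indeed, apply (S1) successively to
\[
A(K_1),\ \{z_1\},\ A(K_2),\ \dots,\ \{z_{r-1}\},\ A(K_r),
\]
and then (S2) to $p'_1,\dots,p'_{r-1},p'_0,p'_r$. The other class is symmetric. The join remains a pole if we add edges of the form $p_ip'_j$, which we call {\it chords}. A {\it cherry} is the join of two single edges. It has $12$ vertices and, apart from its legs, $16$ edges.

To {\it glue} poles $K$ and $K'$, fuse the legs at $A(K)$ with those at $B(K')$, and the legs at $B(K)$ with those at $A(K')$.

\begin{lem}\label{lem:glue}
Gluing two poles, each of order at least four, yields a brace.
\end{lem}
\begin{proof}
Let $q:=|A(K)|+|A(K')|$, and let $(X,Y)$ be a gap. If $X\cup Y\subseteq V(K)$, then $X$ has at least $|X|$ neighbours in $K$, so the gap has size at most $|A(K)|\le q-2$. By symmetry, we may therefore assume that $X$ meets $K$ and $Y$ meets $K'$. Of the two edges between $A(K)$ and $B(K')$, let $x$ have an end in $X$ and $y$ have an end in $Y$. Then $x+y\le2$. By soundness, $X\cup Y$ has at most $|A(K)|-2+x$ vertices in $K$, and at most $|A(K')|-2+y$ in $K'$. Again the size is at most $q-2$.
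\end{proof}

\subsection{The examples}

Let $a,b,c,j,\ell$ be nonnegative integers. Take the join of $b+2$ cherries and $c$ dominoes, and add $\ell$ chords to it. Then, $a$ times in succession, replace the current pole by its join with a new cherry. Finally, glue the result to a ladder with $j+3$ rungs. By Lemma~\ref{lem:glue}, we obtain a brace $J$.

Let $a_0b_0$ be the second rung of the last ladder. Deleting this rung and suppressing its ends gives a graph $G$ with $G^+=J$. By Proposition~\ref{prop:plus}, $G$ is an $R$-brick. A join of $r$ poles adds $4r$ vertices, whose degrees exceed three by $4(r-2)$ in total. Hence the order and size of $G$ are
\begin{equation}\label{eq:nm}
n=36+20a+16b+10c+2j,\qquad m=\tfrac32n+2b+2c+\ell.
\end{equation}

\begin{prop}\label{prop:example}
$G$ has at most $m-n-10-(6a+6b+4c)$ $R$-thin edges.
\end{prop}
\begin{proof}
By \eqref{eq:nm}, the bound equals $4(a+b+2)+3c+j+\ell$. We count every chord as if it were $R$-thin, so we may assume that $J$ is simple. We exhibit supports in $J$, using the symmetry between $A$ and $B$.

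For each pole $K$ used in the construction, $A(K)$ is lean. If $K$ is not a single edge, then $2\le|A(K)|\le q-3$. So its legs are non-thin, by Lemma~\ref{lem:lean}(ii) and Proposition~\ref{prop:support}. Every rail of a domino or of the last ladder has a singleton support.

Next let $K$ be a join of $K_1,\dots,K_r$, possibly a cherry. The set $A\sm A(K)$ is lean and covers $p_0$ and $p_r$. For $1\le i<r$, consider the three sets
\begin{gather*}
A(K_{i+1}),\qquad A(K_1)\cup\dots\cup A(K_i)\cup\{z_1,\dots,z_{i-1}\},\\
(A\sm A(K))\cup A(K_{i+2})\cup\dots\cup A(K_r)\cup\{z_{i+1},\dots,z_{r-1}\}.
\end{gather*}
Each avoids $z_i,p'_0,p'_1,p'_2$, and so has at most $q-4$ vertices. Each is lean, since it can be built from lean pieces so that every new piece shares two neighbours with the earlier ones. They cover the three pairs of neighbours of $z_i$. Thus all edges at $z_i$, and likewise at $z'_i$, are non-thin.

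Consider a cherry formed from the edges $u_1v_1$ and $u_2v_2$, with $u_1,u_2\in A$. The set $\{z_1\}$ is a support for $(u_1,v_1)$ and for $(u_2,v_2)$. The sets $\{p_2\}$ and $\{p_0\}$ are supports for $(p_1,u_1)$ and $(p_1,u_2)$, respectively. Similarly, $p'_1v_1$ and $p'_1v_2$ are non-thin. With the six edges at $z_1$ and $z'_1$, this accounts for $12$ of its $16$ edges.

There remain four edges in each of the $a+b+2$ cherries, the $3c$ rungs of the dominoes, the $\ell$ chords, and the $j+3$ rungs of the last ladder. The first three of those last rungs are special. Corollary~\ref{cor:transfer} now gives the bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Put $k:=m-3n/2$ and $n':=n-36$. Then $m-n-\varphi(n,m)=\psi(n,k)$, where
\[
\psi(n,k):=\min\left\{\frac{3n+6k}{10},\ \frac{n+k}3,\ \frac{2n}5\right\}.
\]
Define nonnegative real numbers by
\[
(a,b,c):=\begin{cases}
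\bigl(\frac{n'-8k}{20},\ \frac k2,\ 0\bigr)&\text{if }k\le n'/8,\\[3pt]
\bigl(0,\ \frac{n'-5k}6,\ \frac{8k-n'}6\bigr)&\text{if }n'/8<k\le n'/5,\\[3pt]
\bigl(0,\ 0,\ \frac{n'}{10}\bigr)&\text{if }k>n'/5.
\end{cases}
\]
In each case $20a+16b+10c=n'$ and $6a+6b+4c=\psi(n',k)$. Also $2b+2c\le k$, with equality in the first two cases.

Round $a$, $b$ and $c$ down. At most two of them are nonzero, so $6a+6b+4c$ drops by less than $12$. Choose integers $j,\ell\ge0$ to satisfy \eqref{eq:nm}. Since $\psi(n',k)\ge\psi(n,k)-72/5$, Proposition~\ref{prop:example} gives an $R$-brick of order $n$ and size $m$ whose number of $R$-thin edges is at most
\[
\varphi(n,m)-10+12+\tfrac{72}5<\varphi(n,m)+17.
\]

The chords can be chosen without repetition if $\ell\le(b+c+3)^2$. In the first two cases, $\ell<4$. In the third case, if $m\le n^2/100$, then $\ell\le k\le(n-16)^2/100\le(c+3)^2$. So $G$ may then be taken simple. \qed

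\end{document}
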